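# Beating the weak and the strong threshold of ℓ₁ minimization in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khajehnejad, Xu, Avestimehr and Hassibi showed that two-step reweighted ℓ₁ minimization beats the weak threshold of basis pursuit for signals with Gaussian amplitudes. We prove this for every signal, with a gain that does not depend on the amplitudes. We then answer their question about the strong threshold. At every undersampling ratio, a polynomial-time algorithm recovers all sparse vectors simultaneously, at a sparsity that exceeds the true limit of ℓ₁ minimization by a constant fraction of the dimension. For ratios near 1 it recovers all 0.31n-sparse vectors, whereas ℓ₁ minimization stops at about 0.239n.

## 1. Introduction

Fix δ ∈ (0,1). Let $m=\lfloor\delta n\rfloor$, and let $A$ be an $m\times n$ matrix with iid standard Gaussian entries. We want to recover a sparse vector $x$ from $y=Ax$. Call $z$ *feasible* if $Az=y$. Basis pursuit (BP) returns a feasible vector of least ℓ₁ norm. It has two thresholds.

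- The *weak threshold* $\mu_W(\delta)$ is the critical value of $\|x\|_0/n$ for recovering one $x$ chosen independently of $A$.
- The *strong threshold* $k_1(A)$ is the largest $k$ such that every $k$-sparse $x$ is the unique BP solution. Here $x$ may depend on $A$.

The *two-step algorithm* of [1] takes $k=\|x\|_0$ and a weight ω > 1. It computes a BP solution $\hat x$ and the set $L$ of its $k$ largest entries in magnitude. It then minimizes $\|z_L\|_1+\omega\|z_{L^c}\|_1$ over feasible $z$.

### Previous results

**Weak threshold.** The main theorem of [1] says that, under two numerically checked conditions, the two-step algorithm beats $\mu_W$ for Gaussian amplitudes. Later work [2,3] covers iid amplitudes whose density has a nonzero derivative of some finite order at 0, with a gain that depends on the density. For constant-modulus signals, [1] asserts that there is no gain. Xu and Cho [4] obtain a gain for such signals by changing the matrix ensemble. Donoho, Johnstone and Montanari [5] show that message passing with nonconvex denoisers has a slightly better transition than BP. Their notion of success is vanishing mean-square error in the state-evolution limit, for signals independent of $A$.

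**Strong threshold.** Donoho [6] and Stojnic [7] give lower bounds on $k_1(A)$. As δ → 1, the strong threshold tends to $0.239\ldots n$ [8,9,10]. Minimizing ℓₚ with $p<1$ does better in that limit [9], but is not known to be tractable. Sum-of-squares regression [11] also passes 0.239, but its sample requirement corresponds to $n-m=o(n)$. Both [1] and [2] state that it is unknown whether any polynomial-time algorithm has a better strong threshold than BP. To my knowledge this has remained open for every fixed δ.

### New results

An event is *exponentially likely* if it has probability at least $1-e^{-cn}$ for some constant $c>0$ and all large $n$.

**Theorem 1 (weak threshold, all signals).** For every δ ∈ (0,1) and ω > 1 there are $\varepsilon,c>0$ with the following property. For all large $n$ and every $x$ with $\|x\|_0\le(\mu_W(\delta)+\varepsilon)n$, the two-step algorithm returns $x$ with probability at least $1-e^{-cn}$.

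**Theorem 2 (strong threshold).** For every δ ∈ (0,1) there are $\varepsilon>0$ and a deterministic polynomial-time algorithm for which the following event is exponentially likely: the algorithm recovers, from $(A,Ax)$, **every** $x$ with
$$\|x\|_0\le k_1(A)+\varepsilon n .$$

**Theorem 3 (an explicit gap).** There is $\delta_0<1$ such that for δ ∈ (δ₀,1), Theorem 2 holds with $0.31n$ in place of $k_1(A)+\varepsilon n$. By comparison, $k_1(A)\le0.24n$ is exponentially likely.

Theorem 1 removes all assumptions on the amplitudes. In particular, constant-modulus signals do gain. It gives exact recovery at any dynamic range, though I do not claim that its curve lies above that of [5].

Theorem 2 is the main result. It compares with the actual value $k_1(A)$, so it goes beyond every possible bound on the strong threshold of BP. The algorithm does not need to know $k_1(A)$.

The algorithms of Theorems 2 and 3 solve $O(n\log n)$ convex quadratic programs and symmetric eigenproblems of size $O(n)$, plus routine linear algebra. The hidden constants are large, and the gains ε proved here are very small.

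### Method

Near the strong threshold, the error of an ℓ₁ step is a null vector that is almost extremal for the null space property. Section 4 shows that every such vector has many small entries and a bounded truncated third moment. The proof deforms the matrix, in the spirit of Stein's identity and of local modification arguments in percolation.

Section 5 deduces that the error correlates with a computable subspace of bounded dimension. That subspace is built from first and second moments on slices, an idea from sliced inverse regression [12].

### Notation

Norms and inner products are **normalized**:
$$\langle u,v\rangle=\tfrac1n\sum_i u_iv_i,\qquad \|v\|^2=\langle v,v\rangle,\qquad \|v\|_1=\tfrac1n\sum_i|v_i| .$$
The ordinary Euclidean norm is $|v|$. The vector $v_I$ equals $v$ on $I$ and 0 elsewhere, so $\|v_I\|_1\le\sqrt{|I|/n}\,\|v\|$.

We write $N=\ker A$ and $N_T=N\cap\mathbb R^T$. Orthogonal projection onto $W$ is $P_W$. The variable $Z$ is standard normal. "Largest entries" always refers to magnitude. Constants may depend on δ, and $n$ is large.

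## 2. Proof of Theorem 1

Let $\Psi(\mu,\tau)=\mu(1+\tau^2)+(1-\mu)\mathbb E(|Z|-\tau)_+^2$. The weak threshold $\mu_W\in(0,1)$ is characterized by $\min_{\tau\ge0}\Psi(\mu_W,\tau)=\delta$ [6,13]. Fix the minimizer τ, which is positive.

We use Gordon's escape theorem [14]. If a compact subset of the Euclidean unit sphere has Gaussian width $w<m/\sqrt{m+1}$, then $N$ misses it with probability at least $1-\exp(-(m/\sqrt{m+1}-w)^2/2)$.

For a Lipschitz function $f$, put
$$H(f)=\mathbb E\max_{r\in\mathbb R}\big(Zr-\tau f(r)-\tfrac12\sqrt\delta\,r^2\big).$$
For a standard Gaussian vector $G$, maximizing coordinatewise gives
$$\mathbb E\max\Big\{\langle G,v\rangle:\|v\|=1,\ \tfrac1n\sum f_i(v_i)\le s\Big\}\le\tfrac12\sqrt\delta+\tau s+\tfrac1n\sum H(f_i).\tag{1}$$
Suppose the right side is below $\sqrt\delta$ by a constant. Then by Gordon's theorem it is exponentially likely that every $v\in N$ with $\|v\|=1$ has $\frac1n\sum f_i(v_i)>s$.

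By symmetry assume $x\ge0$, and let $S$ be its support. The *baseline* choice is $s=0$, with $f_i(r)=r$ on $S$ and $f_i(r)=|r|$ off $S$. For this choice the right side of (1) is
$$\tfrac12\sqrt\delta+\frac{\Psi(k/n,\tau)}{2\sqrt\delta}\le\sqrt\delta+C_1\varepsilon,\qquad C_1=\frac{1+\tau^2}{2\sqrt\delta}.$$

**The second program.** Take $\varepsilon\le(1-\mu_W)/2$. Replacing $|r|$ by $\omega|r|$ off $S$ lowers the baseline by at least a constant $3\zeta>0$. Take $s=\zeta/\tau$ and require $C_1\varepsilon\le\zeta$. It is then exponentially likely that
$$\tfrac1n\sum_{i\in S}v_i+\omega\|v_{S^c}\|_1>(\zeta/\tau)\|v\|\qquad(0\ne v\in N).$$
Moving from $x$ to $x+v$ raises the weighted objective by at least the left side minus $(\omega-1)\|v_{L\triangle S}\|_1$. Choose α > 0 with $(\omega-1)\sqrt{5\alpha}\le\zeta/\tau$. Then $x$ is the unique minimizer simultaneously for all $L$ with $|L\triangle S|\le5\alpha n$.

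**The first program.** It remains to prove $|L\triangle S|\le5\alpha n$. This is trivial if $k\le2\alpha n$. Otherwise let $B$ index the $\lceil\alpha n\rceil$ smallest nonzero entries of $x$. Put $b=\max_Bx_i$ and $M=2/\sqrt\alpha$.

Change the baseline on $B$ to
$$f(r)=|M+r|-M=r+2(-M-r)_+.$$
The unique maximizer in the definition of $H(\mathrm{id})$ is $(Z-\tau)/\sqrt\delta$. It lies below $-M$ with positive probability, so $\chi=H(\mathrm{id})-H(f)>0$. Require $C_1\varepsilon\le\alpha\chi/2$. It is then exponentially likely that $\sum f_i(v_i)>0$ for all $v\in N$ with $\|v\|=1$.

Let $\sigma=\|\hat x-x\|$ and suppose $\sigma\ge b/M$. With $v=(\hat x-x)/\sigma$, optimality of $\hat x$ gives
$$\sum_i\big(|x_i/\sigma+v_i|-x_i/\sigma\big)\le0 .$$
The function $t\mapsto|t+r|-t$ is nonincreasing with limit $r$, and $x_i/\sigma\le M$ on $B$. So the $i$th term is at least $f_i(v_i)$, a contradiction.

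Hence $\sigma<b/M$, and $B'=\{i:|\hat x_i-x_i|\ge b/2\}$ has at most $4n/M^2=\alpha n$ elements. We have $|\hat x_i|>b/2$ on $S\setminus(B\cup B')$ and $|\hat x_i|<b/2$ outside $S\cup B'$. Therefore either $S\setminus L\subseteq B\cup B'$ or $L\setminus S\subseteq B'$. Since $|L|=|S|$, we get $|L\triangle S|\le5\alpha n$. No constant depended on $x$. ∎

## 3. Uniform properties of the null space

**Lemma 4.** For each γ ∈ (0,1) there is $a=a(\gamma)\in(0,1)$ such that the following hold with probability at least $1-4^{-n}$.

- **(G1)** $\|v_{I^c}\|\ge a\|v\|$ whenever $v\in N$ and $|I|\le m-\gamma n$.
- **(G2)** $\operatorname{dist}(v,N_T)\le\|v_{T^c}\|/a$ whenever $v\in N$ and $|T|\ge m+\gamma n$.
- **(G3)** If $u\in[-1,1]^n$ and $\|P_Nu\|\le a$, then fewer than $m+\gamma n$ coordinates have $|u_i|\ge1-a$.

*Proof.* We have $\|A\|_{\rm op}\le10\sqrt n$ except with probability $e^{-32n}$.

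Let $G$ be a $p\times q$ Gaussian matrix with $q+\gamma n\le p\le n$, and let $0<s<1$. Suppose $\|G\|_{\rm op}\le10\sqrt n$ and $s_{\min}(G)\le s\sqrt n$. Then some point $w$ of a fixed $s$-net of the sphere, of size at most $(3/s)^q$, has $|Gw|\le11s\sqrt n$. By the volume of a ball, this has probability at most $C^ns^{p-q}\le C^ns^{\gamma n}$.

Take $s$ small and a union bound. Then all the matrices $A_I$ in (G1) and $A_T^{\mathsf T}$ in (G2) have least singular value at least $s\sqrt n$. Now (G1) follows from $Av_I=-Av_{I^c}$. For (G2), subtract from $v_T$ the least-norm solution $w\in\mathbb R^T$ of $Aw=-Av_{T^c}$.

Suppose (G3) fails, and put $\ell=\lceil\gamma n\rceil$. Then there are a set $T$ of size $m+\ell$ and $\varsigma\in\{\pm1\}^T$ with $\|P_{N_T}\varsigma\|\le2a$. For fixed $(T,\varsigma)$, the ratio $|P_{N_T}\varsigma|^2/|\varsigma|^2$ has law Beta$(\ell/2,m/2)$. So this event has probability at most $C^na^{\gamma n}$. There are at most $3^n$ pairs, and we take $a$ small. ∎

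Apply (G1) with γ = δ/4. If $I$ indexes the $\lfloor2m/3\rfloor$ largest entries of $v$, then $\|v_{I^c}\|^2\le(n/|I|)\|v\|_1^2$. So there is $a_0\in(0,1)$ for which the following is exponentially likely:
$$\|v\|_1\ge a_0\|v\|,\qquad\|v_{I^c}\|\ge a_0\|v\|\qquad(v\in N,\ |I|\le2m/3).\tag{2}$$

Define
$$F_S(v)=\|v_{S^c}\|_1-\|v_S\|_1,\qquad F_k(v)=\min_{|S|=k}F_S(v).$$
The minimum is attained at the $k$ largest entries. The function $F_k$ is even, positively homogeneous and 1-Lipschitz. The standard null space criterion says that $k\le k_1(A)$ if and only if $F_k>0$ on $N\setminus\{0\}$.

With $\mu_0=a_0^2/5$, it is exponentially likely that
$$\mu_0n\le k_1(A)\le0.24m.\tag{3}$$
The lower bound follows from (2) and $F_k(v)\ge\|v\|_1-2\sqrt{k/n}\,\|v\|$.

For the upper bound, the null vector supported on the first $m+1$ coordinates has the direction of a Gaussian vector. The event $|Z|>\sqrt{2\ln2}$ carries half of $\mathbb E|Z|$ and has probability $0.2390\ldots<0.24$. Gaussian concentration completes the argument.

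For $I\subseteq T$, consider the quadratic form $v\mapsto\|v_I\|^2$ on $N_T$. Let $E_r(T,I)\subseteq N_T$ be spanned by eigenvectors for its $r$ smallest eigenvalues.

**Lemma 5.** For each κ ∈ (0,1) there are $r\in\mathbb N$ and γ > 0 for which the following is exponentially likely. For all $T$ with $m<|T|\le m+2\gamma n$, all $I\subseteq T$ and all $v\in N_T$,
$$\|v_I\|^2\ge(|I|/n-\kappa)\|v\|^2-\|P_{E_r(T,I)}v\|^2.\tag{4}$$
One choice of $r,\gamma$ works for all δ ≥ 1/2.

*Proof.* Put $p=|T|$, $\ell=p-m$ and $\beta=|I|/p\ge|I|/n$. It suffices to show that fewer than $r$ eigenvalues lie below β − κ.

Realize $N_T$ as the range of a $p\times\ell$ Gaussian matrix $B$, and let $B'$ consist of its rows outside $I$. If there are $r$ such eigenvalues, then some $\ell\times r$ matrix $U$ with orthonormal columns satisfies
$$\|B'U\|_F^2\ge(1-\beta+\kappa)\|BU\|_F^2 .$$
The functions $\max_U\|B'U\|_F$ and $\min_U\|BU\|_F$ are 1-Lipschitz in $B$. By the standard bounds on extreme Gaussian singular values, the first has mean at most $\sqrt r(\sqrt{(1-\beta)p}+\sqrt\ell)$. The second has mean at least $\sqrt r(\sqrt p-\sqrt\ell)$.

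Outside an event of probability $2e^{-9n/2}$, neither bound is violated by more than $3\sqrt n$. We would then have
$$(1-s)\sqrt{1-\beta+\kappa}\le\sqrt{1-\beta}+s,\qquad s=\sqrt{\ell/p}+3\sqrt{n/(rp)}.$$
This is false once $s\le\kappa/10$, which holds for small γ and large $r$. Take a union bound over the at most $3^n$ pairs $(T,I)$. ∎

## 4. The shape of nearly extremal null vectors

Let $\mu_0n\le k\le m/3$ and $F=F_k$. Call a pair $(h,T_0)$ **ξ-critical** if

- $F(v)\ge-\xi\|v\|$ for all $v\in N$;
- $h\in N$, $\|h\|=1$ and $F(h)\le\xi$;
- $|T_0|=m$ and $\|h_{T_0^c}\|_1\le\xi$.

Put $Q_M(v)=\frac1n\sum_iv_i^2\min(|v_i|,M)$, and define
$$K=800/a_0,\qquad t_0=a_0/6,\qquad c_0=\delta a_0/64,\qquad C_0=1+2(K+4)/\delta .$$

**Proposition 6.** For every $t\in(0,t_0]$ and $M\ge1$ there is ξ > 0 for which the following is exponentially likely. For every $k$ in the above range, every ξ-critical pair satisfies
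$$\text{(a)}\quad\#\{i\in T_0:|h_i|\le t\}\ge c_0tn,\qquad\qquad\text{(b)}\quad Q_M(h)\le C_0 .$$

It is essential that $c_0$ and $C_0$ do not depend on $t$ and $M$.

The proof deforms a matrix and a violating vector together. The deformation expands measure exponentially. It also makes the deformed vector essentially the only minimizer of $F$, so few supports can lead to the same deformed matrix. Together these facts force violations to be exponentially rare.

*Proof.* By a union bound we may fix $k$. We treat the failures of (a) and (b) in parallel. Put $\Lambda=16(K+4)/(\delta a_0)$ in case (a) and $\Lambda=0$ in case (b). Let $\Gamma=K+2M+2\Lambda/t$. Choose positive constants in the following order.

1. $\eta\le1/(4\Gamma)$, small enough in terms of Γ for (9) below.
2. $\gamma_1$ with $\sum_{j\le4\gamma_1n}\binom nj\le e^{\eta n/8}$.
3. ρ with $\rho\le a_0/9$, $6M\rho\le1$, $4\rho^2/t^2\le c_0t/2$ and $4\sqrt{5\rho/\eta}<a(\gamma_1)$.
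4. γ such that $\ell=\lceil\gamma n\rceil$ satisfies $\ell\le\min(\gamma_1n,\ c_0tn/2,\ n-m)$ and $(4/\rho)^\ell\le e^{\eta n/8}$.
5. $\xi=\rho\sqrt\gamma\,a(\gamma)/2$.

We will use the following fact twice. If $\|v\|\le2$, then the $k$th largest entry of $v$ has magnitude at most $2/\sqrt{\mu_0}<K/2$.

**Step 1: a measure on pairs.** For $|T|=m+\ell$ and a set $\mathcal B$ of pairs $(A,g)$, define
$$\mathcal M_T(\mathcal B)=\mathbb E\operatorname{vol}_\ell\{g\in N_T:(A,g)\in\mathcal B\}.$$
All sets below are semialgebraic, hence measurable. Let $\Delta(A)=\det(A_TA_T^{\mathsf T})^{1/2}$. The Kac–Rice formula [15] for the linear field $g\mapsto Ag$ states that
$$\mathcal M_T(\mathcal B)=\int_{\mathbb R^T}(2\pi|g|^2)^{-m/2}\;\mathbb E\big[\Delta(A)\mathbf 1_{\mathcal B}(A,g)\,\big|\,Ag=0\big]\,dg.\tag{5}$$
Under the conditioning, the rows of $A$ are independent standard Gaussian vectors in $g^\perp$.

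Let $\Omega_T$ consist of the $g\in\mathbb R^T$ with
$$\big|\|g\|-1\big|\le\rho,\qquad\|g\|_1\ge a_0-\rho,\qquad|F(g)|\le2\rho,$$
and, according to the case,
$$\text{(a)}\quad\nu(g):=\tfrac1n\#\{i\in T:|g_i|\le t/2\}\le2c_0t,\qquad\text{(b)}\quad Q_M(g)\ge C_0-1.$$
Let $\mathcal B_T$ consist of the pairs $(A,g)$ with $g\in\Omega_T$, $Ag=0$, and $F\ge-\rho\|\cdot\|$ on $\ker A$.

Let $\mathcal E$ be the event that (2) holds, (G2) holds for γ, and some ξ-critical pair violates the conclusion under study. On $\mathcal E$, form $T$ by adding to $T_0$ the indices of the ℓ largest entries of $h$ outside $T_0$. Then $\|h_{T^c}\|\le\xi/\sqrt\gamma$, so $\operatorname{dist}(h,N_T)\le\rho/2$.

Thus $N_T$ contains a ball of radius ρ/2 whose points $g$ all satisfy $\|g-h\|\le\rho$. These points lie in $\Omega_T$. In case (a) this is because $\nu(g)\le c_0t+\ell/n+4\rho^2/t^2$. In case (b) it is because $Q_M$ is $6M$-Lipschitz on $\{\|v\|\le2\}$.

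Write $V(s)$ for the volume of an ℓ-dimensional ball of normalized radius $s$. We have shown
$$\sum_T\mathcal M_T(\mathcal B_T)\ge\mathbb P(\mathcal E)\,V(\rho/2).\tag{6}$$

**Step 2: the deformation.** Remove from $\Omega_T$ those $g$ with two equal magnitudes on $T$, or with a magnitude in $\{0,t/2,M\}$ on $T$. By (5), this changes no measure.

For $g\in\Omega_T$, let $S=S(g)$ index its $k$ largest entries. The norms $\|g_S\|_1$ and $\|g_{S^c}\|_1$ equal $(\|g\|_1\mp F(g))/2$, so both are at least $a_0/3$. Define $\psi\in\mathbb R^T$ by
$$\psi_i=\begin{cases}g_i\,\big(K-\min(|g_i|,M)\big),&i\in S,\\ -\Lambda\operatorname{sgn}(g_i)\min(1,2|g_i|/t),&i\in T\setminus S.\end{cases}$$
Map $(A,g)$ to $(A',g')$, where
$$g'=\Phi(g)=g+\eta\psi,\qquad A'=AP_{g'^\perp}.$$
Let $\mathcal B_T'$ be the image of $\mathcal B_T$.

We have $|\psi_i|\le\Gamma|g_i|$ and $|\partial_i\psi_i|\le\Gamma$. So both scalar maps $g_i\mapsto g_i'$ are odd and strictly increasing, and $\frac34|g_i|\le|g_i'|\le\frac54|g_i|$. In particular $\frac12\le\|g'\|\le2$.

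Entries outside $S$ do not grow. The smallest entry in $S$ has magnitude below $K$, so it does not shrink. Hence $S(g')=S(g)$, and Φ is injective on $\Omega_T$.

Let $D=\{i\in S:\psi_ig_i<0\}$ be the set of large entries that shrink, and put $b=\|\psi_{D^c}\|_1-\|\psi_D\|_1$. Then
$$F(g')=F(g)-\eta b,\qquad b\ge K\|g_S\|_1-\|g\|^2\ge264.\tag{7}$$

**Step 3: the deformation expands measure.** Taylor expansion gives
$$\log\Big[\det\Phi'(g)\,\frac{|g|^m}{|g'|^m}\Big]=\eta n\,\Sigma+O(\eta^2\Gamma^2n),\qquad \Sigma=\frac1n\sum_{i\in T}\partial_i\psi_i-\frac mn\frac{\langle g,\psi\rangle}{\|g\|^2}.$$
On $S$ we have $\partial_i\psi_i\ge-2|g_i|$. So the first term of Σ is at least $-3-2\Lambda\nu(g)/t$.

Off $S$ we have $|g_i|\le K$. Therefore
$$-\langle g,\psi\rangle\ge Q_M(g)-K\|g\|^2+\Lambda\big(\|g_{S^c}\|_1-t/2\big)\ge Q_M(g)-K\|g\|^2+\Lambda a_0/4 .$$
Since $m/(n\|g\|^2)\ge\delta/2$, in both cases we obtain
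$$\Sigma\ge\frac\delta2Q_M(g)+\Lambda\Big(\frac{\delta a_0}8-\frac{2\nu(g)}t\Big)-K-3\ge1.\tag{8}$$

Now fix $g$, and let α be the angle between $g$ and $g'$, so that $\sin\alpha\le\eta\Gamma$. The map $A\mapsto A'$ projects each row orthogonally from $g^\perp$ to $g'^\perp$. This projection is a bijection with singular values $1,\dots,1,\cos\alpha$. It has three effects on the conditional expectation in (5).

- It multiplies Lebesgue measure on the space of matrices by $\cos^m\alpha$.
- It does not decrease the Gaussian density, because it shortens the rows.
- Since $g,g'\in\mathbb R^T$, it gives $A_T'A_T'^{\mathsf T}\succeq\cos^2\!\alpha\;A_TA_T^{\mathsf T}$. Hence $\Delta(A')\ge\cos^m\!\alpha\;\Delta(A)$.

The combined factor is at least $\cos^{2m}\alpha=e^{-O(\eta^2\Gamma^2n)}$. Change variables in (5) and use (8). For η small in terms of Γ, we get
$$\mathcal M_T(\mathcal B_T')\ge e^{\eta n/2}\,\mathcal M_T(\mathcal B_T).\tag{9}$$

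**Step 4: $A'$ almost determines $T$.** Let $(A',g')$ be the image of $(A,g)\in\mathcal B_T$. Then
$$\ker A'=(\ker A\cap g'^\perp)\oplus\mathbb Rg' .$$
Take any $v\in\ker A'$ with $\|v\|=\|g'\|$ and $\langle v,g'\rangle\ge0$. Write $v=w_0+qg'$ in this decomposition. Then $q\in[0,1]$ and
$$1-q=\frac{\|v-g'\|^2}{2\|g'\|^2}\ge\frac{\|v-g'\|^2}8.$$
The vector $w=w_0+qg=v-q\eta\psi$ lies in $\ker A$ and has $\|w\|\le3$. Let $S'$ index the $k$ largest entries of $v$. Then $F(v)=F_{S'}(v)$ and $F_{S'}(w)\ge F(w)\ge-3\rho$.

Every coordinate contributes at least $-q\eta|\psi_i|/n$ to $F_{S'}(v)-F_{S'}(w)$. For $i\in D$ we have $|g_i|>K$ and $|\psi_i|\le g_i^2$, and there are two cases.

- Suppose $|v_i-g_i'|\le|g_i|/4$. Then $v_i$ has the sign of $g_i$ and $|v_i|>K/2$, so $i\in S'$. Also $|w_i|=|v_i|+q\eta|\psi_i|$. The contribution is therefore exactly $+q\eta|\psi_i|/n$.
- Otherwise $|\psi_i|\le16(v_i-g_i')^2$.

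Summing over coordinates and using $b\ge264$ gives
$$F(v)\ge-3\rho-q\eta b-32\eta\|v-g'\|^2\ge-3\rho-\eta b+\eta\|v-g'\|^2.\tag{10}$$

For each $A'$, fix a minimizer $v^*$ of $F$ on $\{v\in\ker A':\|v\|=1\}$. Apply (10) to $v=\pm\|g'\|v^*$, with the sign chosen so that $\langle v,g'\rangle\ge0$. By minimality and (7), $F(v)\le F(g')\le2\rho-\eta b$. Hence $\|v-g'\|^2\le5\rho/\eta$, and so
$$\|v^*_{T^c}\|\le2\sqrt{5\rho/\eta}.$$

Suppose the same $A'$ occurs in both $\mathcal B'_T$ and $\mathcal B'_{T'}$. Then $\|v^*_{(T\cap T')^c}\|<a(\gamma_1)$. If $A'$ satisfies (G1) for $\gamma_1$, this forces $|T\cap T'|>m-\gamma_1n$, and hence $|T\triangle T'|\le4\gamma_1n$.

Such a matrix therefore occurs for at most $e^{\eta n/8}$ sets $T$. The remaining matrices have Gaussian measure at most $4^{-n}$, and each occurs for at most $2^n$ sets. Since $\|g'\|\le2$, the definition of $\mathcal M_T$ gives
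$$\sum_T\mathcal M_T(\mathcal B_T')\le2e^{\eta n/8}\,V(2).\tag{11}$$

Combining (6), (9) and (11),
$$\mathbb P(\mathcal E)\le2e^{-3\eta n/8}(4/\rho)^\ell\le2e^{-\eta n/4}.\qquad∎$$

## 5. A contraction step beyond the strong threshold

A **contraction step for sparsity $k$** takes $A$, a feasible $z$ and $R>0$. It returns a list of $O(1)$ feasible vectors with the following property. If $x$ is feasible and $k$-sparse and $\|z-x\|\le R$, then some listed $z'$ has $\|z'-x\|\le(1-c)R$. Here $c>0$ is a constant. By rescaling $y$ and $z$, it suffices to treat $R=1$.

**Proposition 7.** There is $\varepsilon>0$ such that it is exponentially likely that the procedure below is a contraction step for sparsity $k=k_1(A)+\lfloor\varepsilon n\rfloor$.

**Constants.** Choose them in this order.

1. An integer $J>256C_0/c_0$. For $1\le j\le J$, put $t_j=2^{-j}t_0$ and $M_j=1/(16t_j)$.
2. $\kappa=c_0t_J/(8(5+2M_J))$.
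3. $r$ and γ from Lemma 5, with $2\gamma<1-\delta$.
4. $M\ge\max(1,M_J)$ with $C_0/M\le\kappa^2a(\gamma)^2/2$.
5. ξ such that Proposition 6 applies to each $(t_j,M)$, with $M\xi\le\kappa^2a(\gamma)^2/2$ and $\xi/t_0\le c_0t_J/2$.
6. $\gamma'=\xi^2/4$, $\lambda=\min(\kappa^2/8,\ \xi a(\gamma')/4)$ and $\varepsilon=\lambda^4/4$.

**Procedure.**

1. Let $z^+$ minimize $\|w\|_1+\frac\lambda2\|w-z\|^2$ over feasible $w$. The optimality conditions supply $u\in[-1,1]^n$ with $u_iz_i^+=|z_i^+|$ and $P_Nu=\lambda(z-z^+)$.
2. Let $T$ index the $m+\lceil\gamma n\rceil$ largest entries of $u$. Put $I_j=\{i\in T:|z_i^+|\le2t_j\}$.
3. Let $W\subseteq N$ be spanned by the vectors $P_N(u_{I_j})$ and the spaces $E_r(T,I_j)$, for $1\le j\le J$. Then $\dim W\le J(r+1)$.
4. Return all $z^+-w$, where $w$ ranges over a $\kappa^2/8$-net, containing 0, of the ball of radius 2 in $W$.

*Proof.* Assume (2), (3), Lemma 4 for γ and γ′, Lemma 5, and Proposition 6 for each $(t_j,M)$. None of these events involves $x$ or $z$, and the rest of the proof is deterministic.

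By (3), $\mu_0n\le k\le m/3$. On $N$ we have
$$F_k(v)\ge F_{k_1(A)}(v)-2\sqrt\varepsilon\,\|v\|\ge-\lambda^2\|v\|.\tag{12}$$
Let $\sigma=\|z^+-x\|$. If σ ≤ 1/2, the listed vector $z^+$ suffices. Otherwise put $h=(z^+-x)/\sigma$, and choose $S\supseteq\operatorname{supp}x$ with $|S|=k$.

**Step 1: the error is critical.** Off $S$ we have $z_i^+=\sigma h_i$, so $u_ih_i=|h_i|$ there. Put $d=\frac1n\sum_{i\in S}(|h_i|+u_ih_i)$, a sum of nonnegative terms. Then
$$F_S(h)+d=\langle u,h\rangle=\lambda\langle z-z^+,h\rangle\le\lambda(1-\sigma).$$
Together with (12), this gives
$$\sigma\le1+\lambda,\qquad F_S(h)\le\lambda,\qquad d\le\lambda,\qquad\|P_Nu\|\le3\lambda\le a(\gamma').$$

Let $T_0\subset T$ index the $m$ largest entries of $u$. By (G3), at most $\gamma'n$ indices outside $T_0$ have $|u_i|\ge1-a(\gamma')$. At every other index outside $T_0$ we have $z_i^+=0$. At such an index, either $i\notin S$ and $h_i=0$, or $i\in S$ and $a(\gamma')|h_i|\le|h_i|+u_ih_i$. Hence
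$$\|h_{T_0^c}\|_1\le\sqrt{\gamma'}+\lambda/a(\gamma')\le\xi,$$
and $(h,T_0)$ is ξ-critical.

Use Proposition 6(b) and the inequality $s^2\le M|s|+s^2\min(|s|,M)/M$. They give
$$\|h_{T^c}\|^2\le M\xi+C_0/M\le\kappa^2a(\gamma)^2.$$
By (G2), the vector $v=P_{N_T}h$ satisfies $\|v-h\|\le\kappa$.

**Step 2: the sets $I_j$ are large.** The entries of $h$ outside its $k$ largest have normalized ℓ₁ norm $(\|h\|_1+F_k(h))/2\ge a_0/3$. So the $k$th largest magnitude is at least $a_0/3=2t_0$.

Suppose $s$ indices in $S$ have $|h_i|\le t_0$. Exchange them for indices outside $S$ that are among the $k$ largest. This lowers $F_S(h)$ by at least $2st_0/n$. Since $F_S(h)-F_k(h)\le2\xi$, we get $s\le\xi n/t_0\le c_0t_Jn/2$.

The set $I_j$ contains every $i\in T_0\setminus S$ with $|h_i|\le t_j$. So Proposition 6(a) gives
$$\beta_j:=|I_j|/n\ge c_0t_j/2.\tag{13}$$

**Step 3: the error correlates with $W$.** Suppose, for a contradiction, that $\|P_Wh\|\le\kappa$. Fix $j$ and write $I=I_j$. Then $|\langle u_I,h\rangle|\le\kappa$, while
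$$\langle u_I,h\rangle\le\|h_{I\setminus S}\|_1-\|h_{I\cap S}\|_1+d .$$
On $I\setminus S$ we have $|h_i|\le4t_j$. Consequently
$$\|h_I\|_1\le8t_j\beta_j+2\kappa.\tag{14}$$

The vectors $v$ and $h$ have the same projection onto $E_r(T,I)$, and its norm is at most κ. Also $1-\kappa^2\le\|v\|^2\le1$. So (4) gives $\|v_I\|^2\ge\beta_j-3\kappa$, and hence
$$\|h_I\|^2\ge\beta_j-5\kappa.\tag{15}$$

By (13), (14), (15) and the choice of κ,
$$\frac1n\sum_ih_i^2\,\mathbf 1\{|h_i|>M_j\}\ \ge\ \|h_I\|^2-M_j\|h_I\|_1\ \ge\ \frac{\beta_j}2-(5+2M_j)\kappa\ \ge\ \frac{c_0t_j}8 .$$
Multiply by $M_j$ and sum over $j$. Since the $M_j$ double, $\sum_jM_j\mathbf 1\{|s|>M_j\}\le2\min(|s|,M)$. We obtain
$$2Q_M(h)\ge Jc_0/128>2C_0,$$
which contradicts Proposition 6(b).

Thus $\|P_Wh\|>\kappa$. The net point $w$ nearest to $\sigma P_Wh$ satisfies
$$\|z^+-w-x\|\le(1+\lambda)\sqrt{1-\kappa^2}+\kappa^2/8\le1-\kappa^2/4.\qquad∎$$

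## 6. From contraction to exact recovery

**Lemma 8.** Assume (2). Given a contraction step for some sparsity $k\le m/3$, every $k$-sparse $x$ can be recovered exactly with $O(n\log n)$ calls to the step and $O(n\log n)$ least-squares problems. The value of $k$ is not needed.

*Proof.* Put $k_*=\lfloor m/3\rfloor$. Let $e(z)$ be the norm of $z$ after its $k_*$ largest entries are deleted. For feasible $z$, (2) gives
$$a_0\|z-x\|\le e(z)\le\|z-x\|.$$
Start from any feasible $z$. While $e(z)>0$, perform the following round.

1. Put $R=e(z)/a_0$. Apply the step to $z$, and then recursively to all its outputs, with radii $R,(1-c)R,\dots$. Stop at a constant depth $p$ with $(1-c)^p\le a_0/2$.
2. Let $z'$ be the leaf with least $e(z')$. Some leaf is within $e(z)/2$ of $x$, so $e(z')\le e(z)/2$.
3. Let $L$ index the $k_*$ largest entries of $z'$. Replace $z$ by the feasible $w$ that minimizes $\|w_{L^c}\|$.

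Let $e_j$ be the value of $e$ after round $j$. Comparing the minimizer with $z'$ and with $x$ gives $e_j\le e_{j-1}/2$ and $e_j\le\|x_{L^c}\|$.

If $e_j>0$, then some $i\in\operatorname{supp}x\setminus L$ has $|x_i|\ge e_j$. In that case $L$ contains an index outside $\operatorname{supp}x$, at which $z'$ has magnitude at least $|z'_i|$. So $|x_i|\le2\max_l|z_l'-x_l|$, and therefore
$$e_j\le|x_i|\le\sqrt n\,e_{j-1}/a_0 .$$
If the same $i$ serves in rounds $j<j'$, then $j'-j\le1+\log_2(\sqrt n/a_0)$. So each index serves in $O(\log n)$ rounds. After $O(n\log n)$ rounds we have $e(z)=0$, that is, $z=x$. ∎

Proposition 7 and Lemma 8 prove **Theorem 2**.

*Remark on precision.* For rational input, convex quadratic programs and least-squares problems can be solved exactly in polynomial time. The nets and radii are needed only to constant relative accuracy. In (4) it suffices to diagonalize a form that is within a small constant of the true one. Each round restarts from a vector determined by $(A,y,L)$, so bit lengths do not accumulate.

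## 7. Proof of Theorem 3

The bound on $k_1(A)$ is (3). For δ > 0.94 we have $0.31n\le m/3$. So by Lemma 8 it suffices to give a contraction step for sparsity $0.31n$.

**A Gaussian integral.** Put
$$p(s)=\max(|s|,\,2-2s^2),\qquad q(s)=\max(|s|,\,2s^2-2),\qquad f=\min\big(p,\ \tfrac{17}8-q\big).$$
Let $b=(\sqrt{17}-1)/4$ and $\theta=17/16$. The two branches of $p$ meet at $|s|=b$, and those of $q$ meet at $|s|=1/b$. Moreover $p+q\le17/8$ exactly when $|s|\le\theta$. With φ the standard normal density, integration gives
$$\mathbb Ef(Z)=\tfrac{17}8\,\mathbb P(|Z|>\theta)+2\Big[(1+2b)\varphi(b)-\big(\tfrac2b-1\big)\varphi(\tfrac1b)-2\varphi(\theta)\Big].$$
To five decimals, the probability is 0.28801, and the three bracketed terms are 0.75342, 0.27432 and 0.45373. Hence $\mathbb Ef(Z)>0.6625$.

The map $v\mapsto\frac1n\sum f(v_i)$ is 5-Lipschitz on $\{\|v\|\le1\}$. Its mean over $\{\|v\|=1\}$ tends to $\mathbb Ef(Z)$.

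The space $N$ is a uniformly random rotation of $\mathbb R^{n-m}$, whose sphere has a $10^{-5}$-net of size $C^{n-m}$. Apply concentration on the sphere to each net point and take a union bound. For δ close enough to 1, it is then exponentially likely that
$$\tfrac1n\sum_if(v_i)\ge0.662\qquad(v\in N,\ \|v\|=1).\tag{16}$$

Put $\kappa=10^{-5}$. For δ close enough to 1, Lemma 5 also applies to $T=\{1,\dots,n\}$.

**The step.** Given $z$ and $R=1$, put
$$I=\{i:2-2z_i^2\ge|z_i|\},\qquad u=\operatorname{sgn}(z)_{I^c},\qquad W=E_r(T,I)+\mathbb R\,P_Nu .$$
Return all $z-w$, where $w$ ranges over a $\kappa^2/8$-net, containing 0, of the unit ball of $W$.

Let $h=z-x$. If $\|h\|\le1-\kappa$, then $z$ itself suffices. Otherwise consider
$$X=\frac1n\Big[\sum_{i\in I}(2-2h_i^2)+\sum_{i\notin I}u_ih_i\Big].$$
If $x_i=0$, then $z_i=h_i$, and the $i$th summand equals $p(h_i)\ge f(h_i)$. Every other summand is at least $-q(h_i)\ge f(h_i)-17/8$. By (16),
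$$X\ge0.662-5\kappa-0.31\cdot\tfrac{17}8>0.003 .$$

Suppose $\|P_Wh\|\le\kappa$. Then $\langle u,h\rangle\le\kappa$, and (4) gives $\|h_I\|^2\ge|I|/n-4\kappa$. So $X\le9\kappa$, a contradiction.

Hence $\|P_Wh\|>\kappa$, and some listed vector lies within $\sqrt{1-\kappa^2}+\kappa^2/8\le1-\kappa^2/4$ of $x$. ∎
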